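\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\iar}{\mathit{IAR}}
\newcommand{\SP}{\mathit{SP}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for the Inverse Beacon Attraction Region\\ in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{beacon} pulls a point of a polygon straight towards itself, and a point that runs into the boundary slides along it for as long as it gets closer. The \emph{inverse attraction region} of a point consists of the beacon positions that the point reaches in this way. Kostitsyna, Kouhestani, Langerman and Rappaport proved that in a simple polygon this region has linear complexity and can be computed in optimal $O(n\log n)$ time.

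We extend their theorem to arbitrary polygons. With $n$ vertices and $h\ge1$ holes, the worst-case complexity is $\Theta(nh^2+h^4)$, over the whole range of $n$ and $h$. In particular, the region can have $\Theta(n^4)$ connected components. We compute it in $O((nh^2+h^4)\log n)$ time, and also in $O(nh^2\log^4n+h^4)$ time. The first bound is optimal for every fixed $h$, and the second for all $h\ge\sqrt n\log^2n$.
\end{abstract}

\section{Introduction}
In greedy geographic routing, each node of a sensor network forwards a message to the neighbor nearest to the destination. Messages get stuck at voids in the network, so it is natural to ask which destinations a given sender can reach among obstacles. The beacon model of Biro et al.~\cite{BGIKM} gives a continuous version of this question.

Let $P$ be a polygon with $n$ vertices and $h$ holes. Under the pull of a \emph{beacon} $b$, a point $p\in P$ moves straight towards $b$ whenever it can. When an edge blocks it, it slides along that edge while its distance to $b$ decreases. The beacon \emph{attracts} $p$ if the motion ends at $b$. The \emph{inverse attraction region} $\iar(p)$ is the set of beacons that attract $p$, and its \emph{complexity} is the total number of its vertices and edges.

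For simple polygons, Kouhestani et al.~\cite{KRS15} computed $\iar(p)$ in $O(n^3)$ time. Kostitsyna et al.~\cite{KKLR} then settled this case: the complexity is $O(n)$, the region can be built in $O(n\log n)$ time, and algebraic computation trees need $\Omega(n\log n)$ time. Their proofs use the uniqueness of locally shortest paths, which fails as soon as there is one hole. For general polygons, an $O(n^4)$ bound follows from the arrangement of the lines through two vertices (counting $p$ as one) and the perpendiculars to the edges at their endpoints. Polygons with holes already appear in the work of Biro et al.~\cite{B13,BIKM}, but we know of no earlier example of more than quadratic complexity, and of no upper bound sensitive to $h$.

We show that the worst-case complexity is $\Theta(n(h+1)^2+h^4)$. We give one algorithm that exceeds this bound by a factor of $O(\log n)$, and another that meets it when $h\ge\sqrt n\log^2n$. Thus the linear complexity and the $\Theta(n\log n)$ time bound of~\cite{KKLR} hold for every fixed number of holes, and for unrestricted polygons both become $\Theta(n^4)$.

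For the upper bound we show that only $O(h^2)$ lines decide which way $p$ travels around the holes. All other conditions on the beacon are convex, and they decide only how far $p$ gets. The lower bound uses trajectories that make half a turn around the beacon, which reverses the effect of moving the beacon.

\subsection*{Related work}
Biro et al.~\cite{B13,BIKM} described the set of points attracted by a fixed beacon, and Biro~\cite{B13} showed that in a simple polygon $\iar(p)$ is convex relative to the polygon. Beacon coverage and routing in orthogonal polygons were studied by Bae et al.~\cite{BSV} and Shermer~\cite{S15}. Abel et al.~\cite{A20} considered a moving beacon. A quartic bound is also known for the region weakly visible from a segment among holes~\cite{SO}.

Several of our tools come from earlier work. Section~\ref{sec:half} adapts the constraining half-planes, the charging argument and the boundary walk of~\cite{KKLR}. We need them in self-overlapping polygons, so we prove them afresh. The decomposition in Section~\ref{sec:trans} is a variant of the corridor structure of~\cite{KMM}. The contraction in our second algorithm is in the spirit of Eppstein's offline algorithms~\cite{E94}.

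\section{Preliminaries}
We write $g=h+1$ and work on the real RAM. We assume that $p$ is not a reflex vertex, where the first move could be ambiguous. A beacon is \emph{generic} if it avoids a suitable finite set of lines determined by $P$ and $p$. To be independent of tie-breaking rules, we define $\iar(p)$ as the closure of the set of generic beacons that attract $p$. Accordingly, we ignore lower-dimensional parts of sets of beacons. No general position is assumed of $P$.

A trajectory consists of straight \emph{pull edges} and of \emph{slides}, and it ends at a local minimum of the distance to $b$. A pull edge starts at the initial point or at a reflex vertex, and for generic $b$ it meets no further vertex. We will use the following fact.
\begin{equation}\label{eq:slide}
\text{At a point $q$ of a slide, $b-q$ is a positive combination of the velocity and the outward normal.}
\end{equation}

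A \emph{layered polygon} $Q$ is obtained by gluing $O(1)$ simple polygons, its \emph{layers}, in a tree pattern along common boundary segments. Glued layers lie locally on opposite sides of their common segment, and all interior angles of $Q$ are less than $2\pi$. Layers may overlap in the plane, but overlapping points are distinct points of $Q$. Trajectories are defined locally, so they make sense in $Q$. A point $t\in Q$ \emph{attracts} $s$ if the trajectory of $s$, for a beacon at the planar position of $t$, ends at $t$. This defines $\iar_Q(s)$.

Shortest paths in $Q$ behave as in a simple polygon~\cite{GHLST,HS}. Every chord cuts $Q$ in two. The shortest path $\SP(s,t)$ is unique and meets each segment of $Q$ in a connected set. The shortest paths from $s$ to a segment $d$ form a \emph{funnel}: after a common apex, they follow a left-turning or a right-turning convex chain. Their last edges extend beyond $d$ to disjoint rays whose direction varies monotonically. If $Q$ has $m$ vertices, the shortest path map of $s$ can be computed in $O(m\log m)$ time. After the same preprocessing time, a ray can be shot in $O(\log m)$ time, layer by layer~\cite{CG}.

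In the next two lemmas, $b$ is generic and the trajectories lie in a layered polygon $Q$.

\begin{lemma}\label{lem:takeoff}
Suppose that $s$ slides along an edge $e$ to a reflex vertex $u$ and is then pulled to a point $q$. Let $c$ be the chord from $u$ directed away from $b$, and let $Q'$ be the side of $c$ that contains $e$. Then $s\in Q'$. For every $s'\in Q'\setminus c$, the path $\SP(s',q)$ ends with $\overline{uq}$ and turns at $u$ towards the side of $e$.
\end{lemma}
\begin{proof}
Every point of $c$ is pulled along $c$ into $u$. The trajectory arrives at $u$ along $e$, so it has not met $c$ before, and $s\in Q'$. The path $\SP(s',q)$ meets $c$, and from there it follows the segment $c\cup\overline{uq}$. It can turn only at a vertex, so it joins this segment at $u$.
\end{proof}

If the distance to $b$ decreases along both edges leaving a reflex vertex $v$, the chord from $v$ directed away from $b$ is called a \emph{split edge}. The following is known for simple polygons~\cite{BIKM,KRS15}.

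\begin{lemma}\label{lem:split}
Cut $Q$ along all split edges. Each component contains exactly one local minimum of the distance to $b$, and a trajectory that starts inside a component stays in it.
\end{lemma}
\begin{proof}
A split edge lies on a line through $b$, so no pull edge crosses it. No slide reaches its vertex $v$, because the distance increases towards $v$ along both edges. No slide reaches its other end, because the pull there points into $Q$.

At a point that is not a local minimum, the descending directions form one or two intervals. There are two only at the vertex of a split edge, and the cut separates them. Hence, within a component, the connected parts of the set of points at distance less than $r$ from $b$ never merge as $r$ grows. Every local minimum starts such a part, so there is exactly one.
\end{proof}

\section{The structure of inverse attraction regions}
We first study layered polygons. We then use them to describe a trajectory in $P$ by transitions between $O(g)$ states.

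\subsection{Constraining half-planes in layered polygons}\label{sec:half}
Let $Q$ be a layered polygon with $m$ vertices, and let $s\in Q$ be a point other than a reflex vertex. Let $v$ be a reflex vertex with edges $e_1,e_2$ and angle $\omega$. Measure directions at $v$ from $e_1$ through the interior of $Q$, and let $a(t)\in[0,\omega]$ be the direction in which $\SP(v,t)$ leaves $v$.

If $a(s)<\omega-\pi/2$, put $\mu=\max\{a(s),\pi/2\}$. Choose a frame with origin $v$, with the $y$-axis (``up'') in direction $\mu$ and the $x$-axis (``right'') in direction $\mu+\pi/2$. We obtain a \emph{constraint} $(v,H,D)$, whose \emph{half-plane} and \emph{domain} are
\[
H=\{x\ge0\},\qquad D=\{t\in Q\setminus\{v\}: a(t)>\mu+\pi/2\}.
\]
Exchanging $e_1$ and $e_2$ may give a second constraint at $v$.

The axes may pass through other vertices. To avoid this we \emph{tilt} the frame, replacing $\mu$ by $\mu+\eps$ for a small $\eps>0$. Let $c$ and $\rho$ be the chords from $v$ along the tilted positive $y$-axis and $x$-axis. For small $\eps$ they avoid $s$ and end in the interiors of edges, and both $e_1$ and $e_2$ point strictly downwards. The chords cut $Q$ into three relatively open parts: the part $S^\eps$ to the left of $c$, which contains $s$; the part between $c$ and $\rho$; and the part $D^\eps$ below $\rho$. As $\eps$ decreases to $0$, the sets $D^\eps$ increase to $D$. Thus $D\cap\partial Q$ is an arc, and the relative boundary of $D$ lies on the $x$-axis.

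\begin{lemma}\label{lem:barrier}
Let $b$ be generic, with $x(b)<0$ and $y(b)\ne0$ in the tilted frame. Then the trajectory of $s$ never enters $D^\eps$. If $y(b)<0$, it stays in $S^\eps$.
\end{lemma}
\begin{proof}
In this proof, angles are measured from the positive $x$-axis towards the positive $y$-axis.

\emph{Case 1: $y(b)<0$.} From every point of $c$, the direction to $b$ is in the third quadrant. So no pull edge reaches $c$ from the left. A slide along $e_1$ into $v$ has a velocity of angle $\psi\in(0,\pi)$ and an outward normal of angle $\psi-\pi/2$. A slide from the left into the upper end of $c$ has $\psi\in(-\pi/2,\pi/2)$ and normal $\psi+\pi/2$. For both slides, \eqref{eq:slide} puts the direction to $b$ in $(-\pi/2,\pi)$, which misses the third quadrant.

\emph{Case 2: $y(b)>0$.} From every point of $\rho$, the direction to $b$ is in the second quadrant. So no pull edge reaches $\rho$ from above. A slide from above into the right end of $\rho$ has $\psi\in(-\pi,0)$ and normal $\psi+\pi/2$, which contradicts~\eqref{eq:slide}. A point that reaches $v$ is pulled straight into $S^\eps$.
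\end{proof}

Let $W$ be the closed wedge swept by turning the negative $y$-axis through the angle $\omega-\pi$ into $\{x<0\}$. Since $\omega-\pi<\pi$, this wedge meets $\partial H$ only where $y\le0$.

\begin{lemma}\label{lem:char}
A generic point $t\in Q$ fails to attract $s$ if and only if $t\in D\setminus H$ for some constraint. In that case the constraint can be chosen so that also $t\in W$.
\end{lemma}
\begin{proof}
If $t\in D\setminus H$, apply Lemma~\ref{lem:barrier} with a small tilt.

Conversely, suppose that $t$ does not attract $s$. By Lemma~\ref{lem:split}, $s$ is outside the component $C$ of $t$, so a split edge on the boundary of $C$ separates $s$ from $t$. Let $v$ be its vertex and $e_2$ the edge of $v$ on the side of $C$. The direction $\varphi$ of the split edge satisfies $\pi/2<\varphi<\omega-\pi/2$ and $a(s)<\varphi$. Hence the constraint exists and $0<\varphi-\mu<\omega-\pi$, which gives $t\in W\setminus H$.

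For a small tilt, $\rho$ makes an acute angle with the split edge, so the distance to the beacon increases along $\rho$. By Lemma~\ref{lem:split}, there is a path from $v$ to $t$ that starts along $e_2$ and on which this distance decreases. It starts into $D^\eps$ and cannot cross $\rho$. Thus $t\in D$.
\end{proof}

A constraint \emph{binds} a convex set $K\subseteq Q$ if $K$ meets $D\setminus H$.

\begin{corollary}\label{cor:convex}
For a convex polygon $K\subseteq Q$, the set $\iar_Q(s)\cap K$ is the intersection of $K$ with the half-planes of the constraints that bind $K$.
\end{corollary}
\begin{proof}
For small tilts, a segment in $K\setminus H$ misses $\rho$. So if the constraint binds $K$, then $K\setminus H\subseteq D$. Now apply Lemma~\ref{lem:char}.
\end{proof}

Call a point $b\in\iar_Q(s)$ in the interior of $Q$ \emph{tight} for $(v,H,D)$ if $b\in D$, $x(b)=0$ and $y(b)<0$. Then, for a small tilt, the chord $c$ separates $s$ from $b$. It points directly away from a point $\tilde b$ that tends to $b$ as the tilt tends to $0$.

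\begin{lemma}\label{lem:tight}
Let $b$ be tight for $(v,H,D)$, and let $(v',H',D')$ be another constraint.
\begin{enumerate}
\item[(a)] If $v\in D'$, then $b\in H'$.
\item[(b)] If $b$ is tight for both and $\partial H\ne\partial H'$, then $v\in D'$ or $v'\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Primes refer to the tilted frame of the second constraint.

(a) Suppose that $b\notin H'$. Tilt the second frame so that $v\in D'^\eps$, $x'(b)<0$ and $y'(b)\ne0$, and tilt the first by much less. Generic points arbitrarily close to $b$ attract $s$, so $b\notin D'^\eps$ by Lemma~\ref{lem:barrier}. Hence some path from $s$ to $b$ avoids $D'^\eps\cup\rho'$, and $c$ meets this path. So $c$ crosses $\rho'$ upwards, which gives $y'(\tilde b)<0$ and therefore $y'(b)<0$. Now Lemma~\ref{lem:barrier} gives $b\in S'^\eps$. By the same reasoning $c$ crosses $c'$ from right to left, so $x'(\tilde b)>0$. This contradicts $x'(b)<0$.

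(b) For small tilts, $c$ and $c'$ are disjoint, as they are close to disjoint rays directed away from $b$. Both separate $s$ from $b$, so we may assume that $c$ separates $v'$ from $b$. The connected set $D'^\eps\cup\{v'\}$ contains $v'$ and $b$, so $c$ meets $D'^\eps$. Since $y'(\tilde b)<0$, the chord $c$ cannot cross $\rho'$ downwards. Hence it starts in $D'^\eps$.
\end{proof}

To each constraint $(v,H,D)$ associate the interval
\[
J=\partial H\cap\bigcap\{H': v\in D'\}.
\]
A \emph{candidate} is a point of $Q$ whose planar position is an endpoint of such an interval or the position of a reflex vertex. There are $O(m)$ candidates.

\begin{lemma}\label{lem:cand}
Every vertex $b$ of $\iar_Q(s)$ in the interior of $Q$ is a candidate.
\end{lemma}
\begin{proof}
Assume that $b$ is not at the position of a reflex vertex. In a small square $K$ around $b$, the region is a convex wedge by Corollary~\ref{cor:convex}. Take a point $q\ne b$ on one of its sides, and generic points outside the wedge that converge to $q$. By Lemma~\ref{lem:char}, infinitely many of them lie in $(D\cap W)\setminus H$ for one constraint, which then binds $K$. So the side lies on $\partial H$, and $q\in W$. Letting $q$ tend to $b$, we find such a constraint with $b\in W\cap\partial H$, and thus $y(b)<0$. Moreover, $b$ is in the closure of $D$ and off the $x$-axis, so $b\in D$.

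The two sides therefore give two constraints, with different lines, for which $b$ is tight. By Lemma~\ref{lem:tight}(b) we may assume that $v\in D'$. By Lemma~\ref{lem:tight}(a), $b\in J$. As $\partial H'$ crosses $\partial H$ at $b$, the point $b$ is an endpoint of $J$.
\end{proof}

\begin{theorem}\label{thm:layered}
Let the layers of $Q$ be partitioned into convex cells with $O(m)$ edges in total. Then $\iar_Q(s)$ meets each cell in a convex polygon. These polygons have $O(m)$ vertices in total and can be computed in $O(m\log m)$ time.
\end{theorem}
\begin{proof}
Convexity is Corollary~\ref{cor:convex}. Each polygon has at most two vertices on each edge of its cell, and its other vertices are candidates. This proves the size bound.

For the algorithm, refine the shortest path map of $s$ into $O(m)$ triangles, each within a layer. Let $R$ be one of them, and let $z$ be its \emph{base}, the start of the last edge of the shortest paths to $R$. If $z\in D$, then the interior of $R$ lies in $D$, since a shortest path cannot cross $\rho$ twice.

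Conversely, we claim that if a constraint binds the interior of $R$, then $z\in D$ or $z=v$. Otherwise take a generic $t\in R\cap D\setminus H$ and a small tilt. The segment $\overline{zt}$ crosses $\rho$ at a point $q\ne v$, and $x(z)>x(q)>0$ because $x(t)<0$. The vertical chord through $q$ then separates $c$ from $z$. The path $\SP(s,t)$ meets $c$ before $z$, so it meets this vertical chord both before and after $z$. This is impossible.

Hence $\iar_Q(s)\cap R$ is cut out of $R$ by the half-planes whose domains contain $z$, together with the at most two constraints at $z$ that bind $R$. The latter are found in constant time.

Compute the arcs $D\cap\partial Q$ by ray shooting. Walk around $\partial Q$, maintaining the half-planes whose arcs contain the current vertex. We use the structure of Brodal and Jacob~\cite{BJ}, which supports updates of a planar convex hull and tangent queries in $O(\log m)$ amortized time. By duality, it intersects a query line with the intersection of the current half-planes. A first walk yields all intervals $J$, and we locate the candidates in the triangles. In a second walk we clip the sides of each triangle $R$ at its base, test the candidates in $R$, and take the convex hull of the results. Triangles with base $s$ are kept whole.

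Finally, in each layer we erase the edges shared by these polygons and overlay the result with the given cells by a plane sweep. By convexity there are $O(m)$ crossings.
\end{proof}

\subsection{States and transitions}\label{sec:trans}
We return to $P$. Choose coordinates in which all vertices have different abscissae, and a box $X$ containing $P$ in its interior. Contracting every maximal vertical segment of $P$ to a point gives a graph of maximum degree three with $h$ independent cycles. After repeatedly deleting leaves, we are left with $O(h)$ paths between nodes of degree three, or with one cycle if $h=1$. On each of them choose two points whose vertical segments avoid $p$ and all vertices. These segments are the \emph{doors}. They cut $P$ into $O(g)$ simple polygons, the \emph{pieces}, each with at most three doors. Triangulating the pieces gives a triangulation $\mathcal T$ of $P$ of size $O(n)$. All of this takes $O(n\log n)$ time.

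There are two kinds of \emph{states}. Each state $\alpha$ has a position $\alpha(b)$, which may depend on the beacon.
\begin{enumerate}
\item For each door endpoint $z$ of a piece $B$, fix a point $z^B$ in the interior of the edge of $B$ at $z$ that is not a door. These points and $p$ are the \emph{point states}. The position of a point state is the point itself.
\item Let $s$ be a point state or a door endpoint in $B$, and let $d$ be a door of $B$ with $s\notin d$. For $q\in d$, extend the last edge of the shortest path in $B$ from $s$ to $q$ to a ray with origin $q$. The start of that edge is the \emph{anchor} of the ray. These rays form the \emph{fan} $\Phi(s,d)$. Its position is the origin of the ray that contains $b$, if there is one.
\end{enumerate}
There are $O(g)$ states. Follow a ray of $\Phi(s,d)$ until it first hits $\partial P$. Its \emph{last door} is the last door it has crossed by then, or $d$ if there is no other. We disregard the $O(n)$ rays through vertices of pieces.

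\begin{lemma}\label{lem:beams}
In $O(ng\log n)$ time, a fan can be split into $O(g)$ intervals, called \emph{beams}, such that the rays of a beam have the same last door, have directions within $\pi/2$ of each other, and have their anchors on one chain of the funnel.
\end{lemma}
\begin{proof}
The last two conditions need $O(1)$ splits. Suppose that there are $k$ maximal intervals with a constant last door, and choose one ray in each, truncated at $\partial P$. Cut $P$ along $d$ and along these $k$ disjoint segments. The Euler characteristic rises from $1-h$ to $k+2-h$, so at least $k+2-h$ components are disks. The two sides of $d$ are divided into $k+2$ parts, and every component contains at least one part. Hence at least $k+2-2h$ disks contain exactly one.

All but three of these disks are bounded by a part of $d$, two consecutive segments, and an arc of $\partial P$. This arc contains a door endpoint. Otherwise every door crossing one of the two segments would cross the other, and their last doors would agree. There are $O(g)$ door endpoints, so $k=O(g)$.

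To find the beams, locate the vertices of the pieces in the fan by binary search. In each of the $O(n)$ resulting intervals, trace one ray through the pieces in $O(g\log n)$ time.
\end{proof}

\begin{lemma}\label{lem:zones}
In $O(ng^2\log n)$ time we can partition, for every state $\alpha$, the beacons of $X$ for which $\alpha(b)$ is defined into $O(g)$ convex \emph{zones} with $O(1)$ edges each. Every zone has a \emph{target} $T\subseteq P$, a convex \emph{guard} $G$ and, unless $G$ is empty, a \emph{successor} state $\alpha'$. They have the following properties.
\begin{enumerate}
\item[(i)] A generic beacon $b$ of the zone lies in at most one of $T$ and $G$. If $b\in T$, the trajectory of $\alpha(b)$ reaches $b$. If $b\in G$, it later passes through $\alpha'(b)$. Otherwise it does not reach $b$.
\item[(ii)] The target meets each triangle of $\mathcal T$ in a convex polygon. These polygons and the guard have $O(n)$ edges in total.
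\item[(iii)] Each triangle $\Delta\in\mathcal T$ has $O(1)$ states, its \emph{exits}, such that a zone whose target overlaps $\Delta$ has either an empty guard or an exit of $\Delta$ as its successor.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat each point state and each beam in $O(n\log n)$ time, creating $O(1)$ zones. For a point state, let $B$ be its piece and let $Z=X$. For a beam with last door $d_0$, let $B$ be the piece it enters there. The part of the beam before $d_0$ becomes a zone with target $P$ and an empty guard. Let $Z$ be the part of the beam in $X$ beyond $d_0$. From now on $b\in Z$.

\emph{A layered polygon.} Along each door of $B$, glue the rectangle formed by the part of $X$ on the outer side of the line of that door. If the angle at a door endpoint $z$ is now less than $3\pi/2$, glue to the rectangle a wedge with apex $z$, clipped to $X$, that raises the angle to $3\pi/2$. Call the result $Q$.

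For a point state, let $s$ be the point itself. For a beam, let $u_1,\dots,u_k$ be its anchors in their order along the funnel. Since doors are vertical, their positions lie in the interior of the rectangle at $d_0$. If $k=1$, let $s=u_1$ in that rectangle. Otherwise let $w$ be the direction of the extreme ray anchored at $u_1$. Remove from the rectangle the convex obstacle $\operatorname{conv}\{u_1,\dots,u_k\}+\{-\lambda w:\lambda\ge0\}$, and let $s=u_1-\lambda_0w$ for a small $\lambda_0>0$. What remains of the rectangle is a simple polygon. Suppose that the ray through $b$ has anchor $u_j$. The path $s,u_1,\dots,u_j,b$ turns by less than $\pi/2$ in total, always towards the obstacle. So $s$ slides to $u_j$, is pulled along the line of the ray, and enters $B$ at the same point as the trajectory in $P$.

\emph{Leaving $B$.} Inside $B$, the trajectories in $P$ and in $Q$ agree until they end or reach a door. They can reach a door in two ways.
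\begin{enumerate}
\item[(1)] A pull edge crosses the interior of a door $d$. For a beam we have $d\neq d_0$, as $b$ is on the inner side of $d_0$. In $Q$ the point continues to the copy of $b$ in the rectangle at $d$.
\item[(2)] A slide reaches a door endpoint $z$. The angle of $Q$ at $z$ is at least $3\pi/2$, so by~\eqref{eq:slide} the point is pulled from $z$ to a copy of $b$ in the rectangle or in the wedge. At $d_0$ it must be the wedge.
\end{enumerate}
We take $\iar_Q(s)\cap B$ as the target.

\emph{Guards.} For each door $d\ne d_0$, the two extreme rays of the funnel from $s$ to $d$ in $Q$ cut the rectangle at $d$ into a middle cell and two side cells. Each glued wedge is also a cell. All these cells are convex, and for each cell $K$ we take $\iar_Q(s)\cap K$ as a guard. By Lemma~\ref{lem:takeoff}, the last pull edge is the last edge of a shortest path from $s$. Hence the trajectory ends in a middle cell in case (1), and in the side cell or the wedge at $z$ in case (2).

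In case (2) the point slides in $P$ through $z$ into a neighboring piece $B'$. We take $z^{B'}$ as the successor, and intersect the guard with the half-plane of beacons whose projection on the edge lies beyond $z^{B'}$. For the beacons removed, the point gets stuck on that edge.

In case (1), for a point state, the successor is $\Phi(s,d)$. For a beam, the last turn of $\SP(s,q)$ changes between left and right at most once as $q$ moves along $d$. We split the middle cell along the corresponding ray, and consider the part with left turns; the other is symmetric. The rays of the beam hit $\partial P$ before they reach another door, so the last pull edge starts at a reflex vertex $u$ of $B$, after a slide. By Lemma~\ref{lem:takeoff} in $Q$, the edge of that slide is on the left.

Now apply Lemma~\ref{lem:takeoff} in $B$. The point of entry on $d_0$ lies to the left of the chord $c$, directed towards $u$. The left side of $c$ then also contains the endpoint $z_0$ of $d_0$ that is on the left when entering $B$. Indeed, either it contains all of $d_0$, or $c$ ends on $d_0$ and it contains the left part. By the lemma, the last pull edge extends to a ray of $\Phi(z_0,d)$, which we take as the successor.

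\emph{Zones.} A trajectory has only one end, so the $O(1)$ guards have disjoint interiors in the plane. They are convex, so we can separate each pair by a line. These lines cut $Z$ into $O(1)$ zones, each overlapping at most one guard. This proves (i). Theorem~\ref{thm:layered} gives (ii) and the running time. For (iii), the exits of a triangle of $B$ are the fans of $B$ and the point states across its doors.
\end{proof}

\section{The complexity of the inverse attraction region}\label{sec:compl}
Let $L$ be the multiset of the $O(g^2)$ lines that support the edges of the zones, and let $\sigma\subseteq X$ be a cell of their arrangement. Each state has at most one zone that overlaps $\sigma$, and this zone contains $\sigma$.

The \emph{route} of $\sigma$ starts at the state $p$, takes its zone containing $\sigma$, moves to the successor, and continues in this way. It stops when there is no zone or no successor, or just before a state would repeat. Let $T_i$ and $G_i$ be the target and the guard of its $i$-th zone, and put $C_i=\sigma\cap G_1\cap\dots\cap G_{i-1}$. The distance to the beacon decreases along a trajectory, so no trajectory visits a state twice. Lemma~\ref{lem:zones}(i) therefore gives
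\begin{equation}\label{eq:route}
\iar(p)\cap\sigma=\bigcup_{\Delta\in\mathcal T}\ \bigcup_i\ (C_i\cap\Delta)\cap(T_i\cap\Delta).
\end{equation}
The terms are convex polygons with disjoint interiors. Call $i$ \emph{relevant} for $\Delta$ if it is the last index or if the next state is an exit of $\Delta$. Each $\Delta$ has $O(1)$ relevant indices, and by Lemma~\ref{lem:zones}(iii) the others contribute nothing.

\begin{lemma}\label{lem:count}
Over all overlapping pairs $(\sigma,\Delta)$ and all relevant $i$, the polygons $C_i\cap\Delta$ and $C_i\cap T_i\cap\Delta$ have $O(ng^2+g^4)$ vertices in total.
\end{lemma}
\begin{proof}
The edges of $\mathcal T$ do not cross each other, so there are $O(ng^2+g^4)$ overlapping pairs.

Let $k_\sigma$ be the number of edges of $\sigma$ plus the number of guard edges that meet its interior. There are $O(g^2)$ guards, each with $O(n)$ edges, and the boundary of a guard crosses each line of $L$ at most twice. Hence $\sum_\sigma k_\sigma=O(ng^2+g^4)$.

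If a guard overlaps $\sigma$, their intersection is cut out of $\sigma$ by the half-planes of the guard edges that meet the interior of $\sigma$. Cutting a convex polygon by a half-plane creates at most two vertices. So $C_1,C_2,\dots$ together have $O(k_\sigma)$ distinct vertices, and each is interior to at most one triangle. Apart from such vertices, $C_i\cap\Delta$ has at most six. This proves the bound for the polygons $C_i\cap\Delta$.

The polygon $C_i\cap T_i\cap\Delta$ has at most two vertices on each edge of $C_i\cap\Delta$. Its other vertices are vertices of $T_i\cap\Delta$ in the interior of $\sigma$. By Lemma~\ref{lem:zones}(ii) there are $O(ng^2)$ of these over all zones, and each is interior to at most one cell.
\end{proof}

Together with~\eqref{eq:route}, this gives the upper bound.

\begin{theorem}\label{thm:upper}
In a polygon with $n$ vertices and $h$ holes, $\iar(p)$ has complexity $O(n(h+1)^2+h^4)$.
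\end{theorem}

\section{Computing the inverse attraction region}
Following every route separately would cost $O(g)$ time per cell. We give two ways to share this work. Both produce a partition of $\iar(p)$ into convex polygons.

\begin{lemma}\label{lem:alg1}
The region $\iar(p)$ and its boundary can be computed in $O((ng^2+g^4)\log n)$ time.
\end{lemma}
\begin{proof}
Build the zones and the arrangement of $L$, and find the overlapping pairs $(\sigma,\Delta)$ by a plane sweep. Intersect each guard with each line by binary search. Sorting these points along the guard and locating the resulting segments gives, for every cell, the guard edges that meet its interior.

For a generic $b$, let each state point to its successor if $b$ lies in the guard of its zone at $b$. Pointers lead closer to $b$, so they form a forest. Store it in dynamic trees~\cite{ST}. In $O(\log n)$ amortized time these support links, cuts, root and ancestor queries, and finding the child of a node towards a given descendant. Move $b$ along both sides of every line of $L$, at infinitesimal distance. Each walk crosses $O(g^2)$ lines and guard boundaries, and each crossing changes one pointer. At simultaneous crossings we perform the cuts first. In this way we visit all cells with $O(g^4)$ updates.

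On the first visit to $\sigma$, mark the states whose current guard has an edge in the interior of $\sigma$, and temporarily cut their pointers. The guard of an unmarked state either contains $\sigma$, and then its pointer is present, or it does not overlap $\sigma$. Go from $p$ to its root. While the root is marked and has not been seen before, go to its successor and on to the next root. This describes all of the route that contributes to~\eqref{eq:route} as $O(k_\sigma)$ paths to roots. Only the last path can repeat states, and repeated states contribute nothing. For each triangle overlapping $\sigma$, we find its relevant zones and the paths that contain them with $O(1)$ tree queries.

The polygon $C_i$ changes only at marked states. Maintain it in a balanced tree under the $O(k_\sigma)$ half-plane insertions. For each relevant pair $(i,\Delta)$, compute $C_i\cap\Delta$ by three binary searches. Then intersect the result with $T_i\cap\Delta$, using one binary search for each edge of $C_i\cap\Delta$, plus time linear in the output. By Lemma~\ref{lem:count}, the total time is as claimed. A final sweep erases the shared edges.
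\end{proof}

When there are many holes, the logarithm on the leading term can be avoided.

\begin{lemma}\label{lem:alg2}
A partition of $\iar(p)$ into convex polygons can be computed in $O(ng^2\log^4n+g^4)$ time.
\end{lemma}
\begin{proof}
Put $N=g^2$. By Lemma~\ref{lem:alg1} we may assume that $N\ge n$. Add to $L$ the supporting line of every edge of $\mathcal T$, with multiplicity $\lceil N/n\rceil$, so that there are $O(N)$ lines. In $O(N^2)$ time we build Chazelle's hierarchical cutting~\cite{C93}. It has a level for each power $r\le N$ of a suitable constant. Level $r$ consists of $O(r^2)$ triangles, each crossed by $O(N/r)$ lines and subdivided into $O(1)$ triangles of the next level. By the choice of multiplicities, a triangle $\tau$ of level $r$ overlaps $O(1+n/r)$ triangles of $\mathcal T$.

For each $\tau$ we keep a system of $O(N/r)$ zones that satisfies Lemma~\ref{lem:zones}(i) for the beacons in $\tau$. A target is stored as a list of convex polygons, each within a triangle of $\mathcal T$. To obtain the system, clip the guards and targets of the parent to $\tau$. Discard the zones that do not overlap $\tau$, and then the states that cannot be reached from $p$.

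Suppose that a state other than $p$ has a zone containing $\tau$, with target $T'$ and guard $G'$, and is the successor of only one zone, with target $T$ and guard $G$. We \emph{merge} the state into the latter zone, which receives the target $T\cup(G\cap T')$, the guard $G\cap G'$, and the successor of the former zone. Only $O(N/r)$ zones fail to contain $\tau$, since each has one of its own lines crossing $\tau$. Comparing the sums of in-degrees and out-degrees shows that only $O(N/r)$ states have no zone or have several predecessors. So $O(N/r)$ zones remain after all merges. The chains to be merged have length $O(N/r)$, and we merge them pairwise in $O(\lambda_r)$ rounds, where $\lambda_r=1+\log(N/r)$.

Each zone stands for a path through distinct original states. By Lemma~\ref{lem:zones}(iii), it has $O(1)$ target polygons in each triangle of $\mathcal T$. The number of polygons at level $r$ is thus
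\[
O\bigl(r^2\cdot(N/r)\cdot(1+n/r)\bigr)=O(nN+Nr).
\]
Call a vertex of a guard \emph{inner} if it is interior to $\tau$, and a vertex of a target polygon in $\Delta$ \emph{inner} if it is interior to $\tau\cap\Delta$. Each polygon has $O(1)$ other vertices. Initially there are $O(nN)$ inner vertices, and clipping neither creates nor duplicates them. A merge adds $O(1)$ to the number of inner guard vertices, so the guards at level $r$ have $O(nN+Nr)$ vertices. A target polygon in $\Delta$ gains at most as many vertices in a merge as $G$ has in the interior of $\Delta$, plus $O(1)$. Hence a round adds $O(nN+Nr)$ vertices, and the total size at level $r$ is $O(nN\log^2n+Nr\lambda_r)$.

Clipping and each round take time proportional to this bound. Indeed, two convex polygons are intersected in linear time, and we find $G\cap\Delta$ by binary search if $r<n$ and by scanning $G$ if $r\ge n$. Summing over rounds and levels gives
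\[
O\Bigl(nN\log^4n+N\sum_r r\lambda_r^2\Bigr)=O(nN\log^4n+N^2).
\]
At the last level each system has $O(1)$ zones and polygons, so $\iar(p)\cap\tau$ is obtained by $O(1)$ further intersections.
\end{proof}

\subsection{Lower bound}
Fix $k\ge1$, and put $M=2k+2$ and $\delta=1/(5k)$. We consider beacons $b=\eps\beta$ with $|\beta|\le M$, where $\eps>0$ is chosen last and sufficiently small. Points are given in polar coordinates, and $\xi_\theta=\langle\beta,(-\sin\theta,\cos\theta)\rangle$. A point at angle $\theta+\eps\varphi$ has \emph{offset} $\varphi$ from $\theta$. By similar triangles, a point with offset $\varphi$ that is pulled freely from radius $r'$ to radius $r<r'$ arrives with offset
\begin{equation}\label{eq:fall}
\varphi+(1/r-1/r')\,\xi_\theta+O(\eps).
\end{equation}

We build a \emph{filter} with entrance $(r_0,\theta)$. Define radii by
\[
\frac1{r_1}=\frac1{r_0}+1,\quad
\frac1{r_2}=\frac3{r_1}+\frac1{4M},\quad
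\frac1{r_3}=\frac3{r_2}+\frac1{4M},\quad
\frac1{r_4}=\frac3{r_3}+1,\quad
\frac1{r_5}=\frac1{r_4}+\frac1{4M}.
\]
The filter consists of the following obstacles.
\begin{enumerate}
\item There are three banks of $k$ \emph{ramps}. For $1\le i\le3$ and $1\le j\le k$, ramp $j$ of bank $i$ is the segment from $\bigl(r_i,\ \theta+(i-1)\pi/3+\eps(j-\frac12)\bigr)$ to $\bigl(r_i/3,\ \theta+i\pi/3+\eps j\bigr)$.
\item For every even $\ell$ with $0\le\ell\le2k$ there is a \emph{cup}. This is a thin V-shaped quadrilateral with tips $\bigl(r_4,\ \theta+\pi+\eps\delta(\ell\pm\frac12)\bigr)$, whose symmetric right-angled notch opens away from the origin.
\item A last ramp runs from $(r_5,\ \theta+\pi-\eps)$ to the \emph{outlet} $(r_5/3,\ \theta+4\pi/3)$.
\end{enumerate}
Since $1/3<\cos(\pi/3)$, the distance to the origin strictly decreases along every ramp, up to and including its inner end. The ramps of a bank are rotated copies of each other, so they are disjoint. A point that lands on the outer side of a ramp slides to its inner end. We thicken each ramp to a thin triangle on the side facing the origin. The filter then has $4k+2$ holes and $13k+7$ vertices.

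\begin{lemma}\label{lem:filter}
Let $b$ be generic with $\xi_\theta=j-\varphi$, where $j\in\{1,\dots,k\}$ and $-\delta/4\le\varphi\le2k\delta+\delta/4$. A point starting at the entrance either stops in a cup or reaches the outlet. If $|\varphi-\ell\delta|\le\delta/4$ for an integer $\ell$, it reaches the outlet exactly when $\ell$ is odd.
\end{lemma}
\begin{proof}
We have $|\varphi|\le9/20$. By~\eqref{eq:fall}, the point arrives at radius $r_1$ with offset $j-\varphi+O(\eps)$, so it lands on ramp $j$. It leaves that ramp with offset $j$ from $\theta+\pi/3$. Between banks the offset changes by at most $1/4+O(\eps)$, so the point takes ramp $j$ in all three banks. It leaves the third with offset $j$ from $\theta+\pi$.

Since $\xi_{\theta+\pi}=-\xi_\theta$, the point arrives at radius $r_4$ with offset $j-\xi_\theta+O(\eps)=\varphi+O(\eps)$. Its direction is radial up to $O(\eps)$. If it passes between the tips of a cup, it stops at the bottom of the notch. Otherwise it misses all cups, arrives at radius $r_5$ with offset greater than $-1/2$, and lands on the last ramp.
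\end{proof}

\begin{theorem}\label{thm:lower}
For all $h\ge0$ and $n\ge3h+3$, there is a polygon with at most $n$ vertices and at most $h$ holes in which some $\iar(p)$ has complexity $\Omega(n(h+1)^2)$. There is also one in which some $\iar(p)$ has $\Omega(h^4)$ components.
\end{theorem}
\begin{proof}
For $h<20$ take a convex $n$-gon. Otherwise let $k=\lfloor h/20\rfloor$. Inside a large triangle, place a filter with entrance $p=(1,0)$, and let $q$ be its outlet. The linear forms $\xi=\xi_0$ and $\xi'=\xi_{4\pi/3}$ are independent, and we use them as coordinates for $\beta$.

For the first claim, add a hole of size $O(\eps)$ near the origin. Its side facing $q$ is a zigzag of $\lfloor n/2\rfloor$ edges that is strictly monotone in $\xi'\in[0,1]$, with vertices alternating between $\xi=0$ and $\xi=k+\frac12$. Two more vertices close the hole. As $\eps\to0$, the lines of sight from $q$ tend to lines of constant $\xi'$, so $q$ sees all points of the polygon near the interiors of the zigzag edges. Such a beacon attracts $p$ whenever $p$ reaches $q$. By Lemma~\ref{lem:filter}, membership in $\iar(p)$ alternates at least $k^2$ times along each zigzag edge. This gives $\Omega(nk^2)$ vertices.

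For the second claim, add instead a second filter with entrance $q$. From its outlet the point is pulled straight to $b$. Consider the $k^4$ beacons with $\xi=j-\ell\delta$ and $\xi'=j'-\ell'\delta$, where $1\le j,j'\le k$ and $\ell,\ell'$ are odd numbers between $0$ and $2k$. By Lemma~\ref{lem:filter}, each has a neighborhood in $\iar(p)$. Each is also the center of a parallelogram whose sides correspond to $\ell\pm1$ and $\ell'\pm1$. For generic beacons near these sides, $p$ stops in a cup of one of the two filters. Hence the $k^4$ beacons lie in different components.

Both polygons have at most $8k+4\le h$ holes. They have $\lfloor n/2\rfloor+13k+13$ and $26k+17$ vertices, and both numbers are at most $n$ because $n\ge60k$.
\end{proof}

Our main result combines Theorems~\ref{thm:upper} and~\ref{thm:lower} with Lemmas~\ref{lem:alg1} and~\ref{lem:alg2}.

\begin{theorem}
Let $n\ge3h+3$. Over polygons with at most $n$ vertices and at most $h$ holes, the maximum complexity of the inverse attraction region of a point is
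\[
\Theta\bigl(n(h+1)^2+h^4\bigr).
\]
The region can be computed in $O\bigl((n(h+1)^2+h^4)\log n\bigr)$ time, and as a union of interior-disjoint convex polygons in $O\bigl(n(h+1)^2\log^4n+h^4\bigr)$ time.
\end{theorem}

For fixed $h$ the running time is optimal by the $\Omega(n\log n)$ bound of~\cite{KKLR}, and for $h\ge\sqrt n\log^2n$ it matches the worst-case size of the output. Between these ranges a gap of at most a factor $O(\log n)$ remains. We do not know whether $O(n\log n+nh^2+h^4)$ time is possible for all $h$.

\end{document}
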